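\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Var}{\operatorname{Var}}

\title{\normalsize\bf NODAL INTERSECTIONS AGAINST A SEGMENT ON THE 3-DIMENSIONAL TORUS: BEYOND THE EXPONENT ONE QUARTER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number $\mathcal Z$ of zeros of a random Gaussian Laplace eigenfunction, of eigenvalue $4\pi^2m$, along a straight line segment in the three-dimensional flat torus. For a general direction, Maffucci bounded the variance of $\mathcal Z/\sqrt m$ by $m^{-1/7+\epsilon}$, and by $m^{-1/4+\epsilon}$ under a conjecture on lattice points in spherical caps. The latter exponent also follows from recent work on lattice points in tubes. We prove the bound $m^{-11/40+\epsilon}$ for every direction and every $m\not\equiv0,4,7\pmod 8$. The proof combines Linnik's rational rotations with a determinant method for pairs of lattice points. The small split primes that it requires come from the recent zero-free half-plane for Dirichlet $L$-functions.
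\end{abstract}
{\bf Keywords:} nodal intersections, arithmetic random waves, lattice points on spheres, determinant method, quaternions.
\\
{\bf MSC(2020):} 11P21, 60G15, 11E20, 32U05.

\section{Introduction}
\subsection{Nodal intersections and lattice points on spheres}
Let $m$ be a positive integer and a sum of three squares. We write
\[
R=\sqrt m,\qquad \E=\{\mu\in\Z^3:|\mu|^2=m\},\qquad N=\#\E .
\]
One always has $N\ll R^{1+\epsilon}$, and $N\gg R^{1-\epsilon}$ when $m\not\equiv0,4,7\pmod 8$ (see \cite[Section 1]{BSR}). The \emph{arithmetic random wave} on $\mathbb T^3=\R^3/\Z^3$ is
\[
F(x)=\frac1{\sqrt N}\sum_{\mu\in\E}a_\mu e^{2\pi i\langle\mu,x\rangle},
\]
where the $a_\mu$ are standard complex Gaussians whose only dependence is $a_{-\mu}=\overline{a_\mu}$. Fix a unit vector $\alpha$ and a line segment
\[
\mathcal C=\{t\alpha:0\le t\le L\}\subset\mathbb T^3,
\]
and let $\mathcal Z$ be the number of zeros of $F$ along $\mathcal C$. By a theorem of Rudnick, Wigman and Yesha \cite{RWY}, its mean is $2L\sqrt{m/3}$. Our subject is its variance.

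\emph{Notation.} The symbols $O$, $\ll$ and $\asymp$ have their usual meaning. We write $f\lesssim g$ if $f\ll_\epsilon R^\epsilon g$ for every $\epsilon>0$. Constants in lattice point estimates never depend on the directions or lattices involved. We assume throughout that $R$ is large.

\subsection{Earlier bounds for the variance}
Suppose $m\not\equiv0,4,7\pmod 8$, and consider the estimate
\begin{equation}\label{delta}
\Var\left(\frac{\mathcal Z}{\sqrt m}\right)\ll\frac1{m^{\delta-\epsilon}}\qquad\text{for all }\epsilon>0.
\end{equation}
Maffucci \cite[Theorems 1.2--1.4]{M} proved it with $\delta=1/2$, $1/5$ or $1/7$, according as both, one or neither of the ratios $\alpha_2/\alpha_1$, $\alpha_3/\alpha_1$ are rational. Assuming the conjecture of Bourgain and Rudnick \cite{BR} on lattice points in caps, he obtained $\delta=1/4$ for all directions \cite[Theorem 1.6]{M}.

\begin{defin}
The \textbf{unit segments} of direction $\alpha$ are the spherical segments
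\[
\{\mu\in\R^3:|\mu|=R,\ j\le\langle\mu,\alpha\rangle<j+1\},\qquad j\in\Z.
\]
If $n_j$ is the number of lattice points in the $j$-th one, we set
\[
P(\alpha)=\sum_j n_j^2 .
\]
\end{defin}

The variance in \eqref{delta} is $O(P(\alpha)/N^2)$ (see Section \ref{secKR}), and $P(\alpha)\le N\max_jn_j$. Later work on restrictions of toral eigenfunctions therefore has consequences for \eqref{delta}. The bound $n_j\lesssim R^{2/3}$ of Huang and Zhang \cite{HZ} gives $\delta=1/6$. Very recently, Gao, Zhang and Zhang \cite[proof of Theorem 1.2]{GZZ} showed that a tube of bounded radius contains $\lesssim1$ points of $\E$. A unit segment is covered by $O(R^{1/2})$ such tubes (Zhang and Zhu \cite[Section 3]{ZZ}). Hence
\begin{equation}\label{old}
n_j\lesssim R^{1/2},\qquad P(\alpha)\lesssim R^{3/2},
\end{equation}
and \eqref{delta} holds with $\delta=1/4$ without the cap conjecture. As far as we know, this is the best exponent for general directions that follows from the literature.

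\subsection{Statements of the main results}
\begin{thm}\label{main}
Let $\mathcal C\subset\mathbb T^3$ be a straight line segment of arbitrary direction, and let $m\not\equiv0,4,7\pmod 8$. For every $\epsilon>0$,
\[
\Var\left(\frac{\mathcal Z}{\sqrt m}\right)\ll_{\mathcal C,\epsilon}\frac1{m^{\frac{11}{40}-\epsilon}} .
\]
\end{thm}
\noindent
In Section \ref{secKR} we deduce this from the following power saving over \eqref{old}.
\begin{thm}\label{pairs}
For every $\epsilon>0$, uniformly in $m$ and in the unit vector $\alpha$,
\[
P(\alpha)\ll_\epsilon R^{\frac{29}{20}+\epsilon}.
\]
\end{thm}
\noindent
The proof of Theorem \ref{pairs} is completed in Section \ref{secproof}.

Both theorems use one recent result that is so far available only as a preprint. It is OpenAI's theorem \cite{OAI} that Dirichlet $L$-functions do not vanish for $\operatorname{Re}s>7/8$ (see also \cite{Liu}). It enters only in Lemma \ref{primes}, where any fixed zero-free half-plane $\operatorname{Re}s>1-c$ for the quadratic $L$-functions would do equally well.

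One expects $P(\alpha)\lesssim R$, which would give all lines the exponent $\delta=1/2$ of rational lines. We do not reach this bound.

\subsection{Outline of the paper}
If $P(\alpha)$ is large, then a large set $\A\subset\E$ is covered by few unit segments of direction $\alpha$. A prime that splits in $\mathbb Q(\sqrt{-m})$ acts on $\E$ by piecewise rational rotations; this is the basis of Linnik's ergodic method (see \cite{EMV}). When enough primes are used, the images of $\A$ must overlap. Each overlap yields a set that is covered by few unit segments in \emph{two} different directions.

Such a set contains many pairs of nearby points that lie in two prescribed segments of the first direction and in a common segment of the second. We find these pairs by taking consecutive points, in the spirit of the proximity method of Solymosi and Zahl \cite{SZ}. They lie close to a real algebraic curve in $\R^6$, and we count them by the determinant method of Bombieri and Pila \cite{BP}.

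As in \cite{GZZ}, the columns of the determinant are reduced modulo polynomials of lower degree. We need a point and a difference vector to carry different weights, and we carry out the reduction with a plurisubharmonic function and H\"ormander's $L^2$ estimate. The resulting criterion is akin to Fekete's theorem on sets of small capacity and to Cantor's extension of it \cite{Ca}.

Section \ref{secdet} contains the determinant estimates, and Section \ref{sectwo} applies them to two families of segments. The rotations are introduced in Section \ref{secrot}, and Section \ref{secproof} combines the two parts. Two proofs from complex analysis are postponed to Section \ref{secaux}.

\section{A Kac-Rice type bound}\label{secKR}
The probabilistic input is the following consequence of the approximate Kac-Rice formula of \cite{RWY}.
\begin{prop}[{\cite[Proposition 2.4]{M}}]\label{KR}
For the segment $\mathcal C$,
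\[
\Var\left(\frac{\mathcal Z}{\sqrt m}\right)\ll\frac1{N^2}\sum_{\mu,\mu'\in\E}\left|\int_0^Le^{2\pi it\langle\mu-\mu',\alpha\rangle}dt\right|^2 .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{pairs}]
If $\mu$ and $\mu'$ lie in the unit segments of indices $j$ and $j'$, the integral is $O_L((1+|j-j'|)^{-1})$. Since $2n_jn_{j'}\le n_j^2+n_{j'}^2$, the double sum is $O_L(P(\alpha))$. As $N\gg R^{1-\epsilon}$, the variance is $\lesssim R^{29/20-2}=m^{-11/40}$.
\end{proof}

\section{Lattice points in spherical segments: the determinant method}\label{secdet}
\subsection{Definitions and a counting criterion}
\begin{defin}
Let $1\le\lambda\le R$. A lattice $\Lambda\subset\Z^3$ of rank three is \textbf{$\lambda$-sparse} in the direction $\alpha$ if it has no non-zero vector $v$ with $|\langle v,\alpha\rangle|\le1$ and $|v|<\lambda$.
\end{defin}
For example, $\Z^3$ is $1$-sparse in every direction. In this section $\Lambda$ is $\lambda$-sparse in the direction $\alpha$, and $(x,y,z)$ are any orthonormal coordinates with $x=\langle\cdot,\alpha\rangle$. Put
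\[
(x,y,z)^*=(x,y/\lambda,z/\lambda).
\]
The image of $\Lambda$ under this map has no non-zero vector of length less than $1$.

We abbreviate plurisubharmonic to \emph{psh}, and write $\|\cdot\|$ for the maximum norm. The following criterion is proven in Section \ref{secaux}.

\begin{prop}\label{crit}
Fix $B\ge1$ and $0<\eta\le1/10$. Let $\Lambda'\subset\R^3$ be a lattice with no non-zero vector of length less than $1$, and let $S\subset\Lambda'\times\Lambda'$ consist of points of norm at most $R^B$. Given $r,d\in[\eta,1]$, define
\[
\Phi(Z)=\max\left(\tfrac1r\log\|Z'\|,\ \tfrac1d\log\|Z''\|\right),\qquad Z=(Z',Z'')\in\C^3\times\C^3 .
\]
Suppose that $V$ is psh on $\C^6$ and that
\begin{itemize}
\item[(a)] $V\ge\Phi-B$ wherever $\Phi\ge B\log R$;
\item[(b)] $V-\max(\Phi,0)$ is bounded above (no uniformity is required);
\item[(c)] $V\le-\eta\log R$ within distance $R^{-B}$ of $S$.
\end{itemize}
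Then $\#S\ll_{B,\eta}1$.
\end{prop}

\subsection{One segment}
For $\Lambda=\Z^3$ and $\lambda=1$, a sharper form of the next lemma is due to Gao, Zhang and Zhang \cite{GZZ}. We write
\[
Q_1=x^2+y^2+z^2-m .
\]

\begin{lemma}\label{tube}
A coset of $\Lambda$ contains $\lesssim1$ points of $\E$ for which $x$ lies in a given interval of length $1$ and $z$ lies in a given interval of length $\lambda$.
\end{lemma}
\begin{proof}
Fix a small $\eta>0$. At the cost of a factor $O(R^{4\eta})$, we may shorten both intervals by the factor $R^{-2\eta}$. Let $\mu_0=(x_0,y_0,z_0)$ be one of the points. Apply Proposition \ref{crit} to the points $((\mu-\mu_0)^*,0)$, with $r=d=1$ and
\[
V=\log\max\left(|x-x_0|,\ |z-z_0|/\lambda,\ |Q_1|^{1/2},\ \|Z''\|\right).
\]
For complex $x,y,z$ we have
\begin{equation}\label{ybound}
|y|\ll|Q_1|^{1/2}+|x|+|z|+R .
\end{equation}
Thus $e^\Phi\ll e^V+R$, which gives (a) for a large constant $B$. Condition (b) is clear, and (c) holds for large $B$ because $Q_1$ vanishes on $\E$.
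\end{proof}

We recover \eqref{old} by the covering used in \cite{ZZ}.
\begin{cor}\label{band}
Every unit segment contains $\lesssim R^{1/2}$ points of $\E$.
\end{cor}
\begin{proof}
We use Lemma \ref{tube} with $\Lambda=\Z^3$ and $\lambda=1$. Let $\rho$ be the largest distance from a point of the segment to the axis $\R\alpha$. If $\rho\le R^{1/2}$, then $O(R^{1/2})$ unit intervals cover the values of $z$. Otherwise, all distances to the axis are $\rho+O(R/\rho)$, because their squares differ by $O(R)$. Cut the segment into $O(\rho R^{-1/2})$ sectors of angle at most $R^{1/2}/\rho$. In each sector the coordinate along the bisector varies by $O(R/\rho)$, so each sector has $\lesssim R/\rho$ points.
\end{proof}

\subsection{Pairs of nearby points}
A pair of points will be written as $\mu$, $\mu+v$, with $\mu=(x,y,z)$ and $v=(h,k,l)$. Fixing $x$, $h$ and $l$ confines a pair of points of the sphere to a curve. The next lemma concerns a rescaled model of this curve; see Section \ref{secaux} for its proof.

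\begin{lemma}\label{model}
Fix $A_1\ge1$ and $0<\eta\le1/10$. There are $\delta_0,T>0$ with the following property. Let $\sigma,w_0,\beta,\beta',a,b$ be real numbers with
\begin{gather*}
0\le\sigma\le1,\qquad |w_0|\le A_1,\qquad 1-2w_0+\sigma^2w_0^2=0,\\
\tfrac12\le|\beta|\le A_1,\qquad|\beta'|\le1,\qquad1\le a,b\le1/\eta .
\end{gather*}
Put $\xi_0=1+i\sigma w_0$ and, for $(u,w,t)\in\C^3$,
\begin{gather*}
e_1=u^2-2w+\sigma^2w^2,\qquad e_2=ut-\beta-\beta'w,\qquad\xi=u+i\sigma w,\\
U=(u-1)+(\sigma^2w_0-1)(w-w_0),\qquad\Psi=\max(a\log|w|,b\log|t|).
\end{gather*}
Then there is a psh function $H$ on $\{|e_1|,|e_2|<\delta_0\}$ such that $H=\Psi$ where $\Psi>T$, $H\le T$ where $\Psi\le T$, and
\begin{equation}\label{Hsmall}
H\le(1-\eta)\big(a\log|U|+b\log|\xi-\xi_0|\big)+T\qquad\text{where }|w|,|t|\le3A_1 .
\end{equation}
\end{lemma}

\begin{prop}\label{cell}
Fix $A\ge1$ and $0<\eta\le1/10$. Let $\mu_0=(x_0,y_0,z_0)$ and $\mu_0+v_0$ be points of $\E$, with $y_0\ne0$ and $v_0=(h_0,k_0,l_0)\in\Lambda$. Define $\rho_0,\sigma_0,D,r,d$ by
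\[
\rho_0=\sqrt{y_0^2+z_0^2},\quad\sigma_0=\frac{|y_0|}{\rho_0},\quad D=|k_0|+|l_0|,\quad R^r=\frac{y_0^2}{\rho_0\lambda},\quad R^d=\frac D\lambda,
\]
and assume
\begin{equation}\label{cellhyp}
r,d\ge\eta,\qquad D\le R^{-\eta}|y_0|,\qquad|l_0|\le A\sigma_0D .
\end{equation}
With the convention $1/0=\infty$, put
\[
\Delta_1=\min\left(1,\frac{\lambda\rho_0}R,\frac{\lambda D}{\sigma_0|h_0|}\right),\qquad\Delta_2=\min\left(1,\frac{\lambda|y_0|}R\right),\qquad\Delta_3=\lambda\sigma_0 .
\]
Then there are $O_{A,\eta}(1)$ pairs $\mu,\mu+v\in\E\cap(\mu_0+\Lambda)$ satisfying
\begin{gather*}
|x-x_0|\le R^{-2\eta}\Delta_1,\qquad|h-h_0|\le R^{-2\eta}\Delta_2,\qquad|l-l_0|\le R^{-2\eta}\Delta_3,\\
|(y,z)-(y_0,z_0)|\le R^{-\eta-r/8-d/4}|y_0|,\qquad|k|\le2D .
\end{gather*}
\end{prop}

\begin{proof}
Constants may depend on $A$ and $\eta$. We have $1\le R^r,R^d\le|y_0|/\lambda$, so $a=1/r$ and $b=1/d$ lie in $[1,1/\eta]$. Also $\Delta_i\gg1/R$. We regard $(\mu,v)$ as a variable in $\C^6$, and shall apply Proposition \ref{crit} in the coordinates $Z=((\mu-\mu_0)^*,(v-v_0)^*)$.

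\emph{Step 1: passage to the model.} Set
\[
w_0=\frac{(\rho_0-z_0)\rho_0}{y_0^2},\qquad\beta=\frac{y_0k_0+l_0(z_0-\rho_0)}{y_0D},\qquad\beta'=\frac{l_0y_0}{\rho_0D}.
\]
We claim that $0\le w_0\ll1$ and $|\beta|\ge1/2$, after reversing the third coordinate axis if necessary.

If $\sigma_0\le1/(4A)$, arrange that $z_0\ge0$. Then $\rho_0-z_0\le y_0^2/\rho_0\le|y_0|$, while $|l_0|\le D/4$ and $|k_0|\ge3D/4$. The claim follows. If $\sigma_0>1/(4A)$, then $w_0\le2\sigma_0^{-2}\ll1$ for either orientation. On $[-\rho_0,\rho_0]$, the maximum modulus of the affine function $z\mapsto y_0k_0+l_0(z_0-z)$ is at least
\[
\max(|y_0k_0|,\rho_0|l_0|)\ge|y_0|D/2 .
\]
We orient the axis so that this maximum is attained at $z=\rho_0$, and the claim follows again.

Since $|\beta'|\le1$ and $\beta+\beta'w_0=k_0/D$, we also have $\beta\ll1$. Introduce the variables
\[
u=\frac y{y_0},\qquad w=\frac{(\rho_0-z)\rho_0}{y_0^2},\qquad t=\frac kD ,
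\]
and take $\sigma=\sigma_0$ in the notation of Lemma \ref{model}. The polynomials $Q_1$ and
\[
Q_2=2(xh+yk+zl)+h^2+k^2+l^2
\]
vanish when $\mu,\mu+v\in\E$. Direct expansion gives
\begin{align}
y_0^2e_1&=Q_1-(x^2-x_0^2),\label{e1}\\
2y_0De_2&=Q_2-2x(h-h_0)-2h_0(x-x_0)-2z(l-l_0)\notag\\
&\qquad-(h^2-h_0^2)-(k^2-k_0^2)-(l^2-l_0^2).\label{e2}
\end{align}
Evaluating \eqref{e1} at $\mu_0$ shows that $1-2w_0+\sigma^2w_0^2=0$. So Lemma \ref{model} applies with some $A_1\ll1$, and provides $\delta_0$, $T$ and $H$.

\emph{Step 2: the function $V$.} Define the psh function $\tau$ by
\begin{multline*}
\tau+\log R=\max\Big(a\log\frac{|x-x_0|}{\Delta_1},\ b\log\frac{|h-h_0|}{\Delta_2},\ b\log\frac{|l-l_0|}{\Delta_3},\\
\frac a2\log|Q_1|,\ \frac12\log|R^2Q_2|\Big).
\end{multline*}
For a constant $C>0$, let $c=e^{-\eta C}$ and $\Omega=\{\Psi<T+1,\ \tau<-C\}$. On this open set we have $|z|\ll\rho_0$, $|k|\ll D$, and
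\begin{gather*}
|x-x_0|\le c\min\left(\frac{y_0^2}R,\frac{|y_0|D}{|h_0|}\right),\qquad|h-h_0|\le c\,\frac{|y_0|D}R,\qquad|l-l_0|\le c\,\sigma_0D,\\
|Q_1|\le c\,y_0^2,\qquad|Q_2|\le c .
\end{gather*}
By \eqref{cellhyp}, \eqref{e1} and \eqref{e2}, it follows that $|e_1|+|e_2|\ll c+R^{-\eta}$ on $\Omega$, with a constant independent of $C$. Fix $C$ so large that $H$ is defined on $\Omega$, and put
\[
V=\log R+
\begin{cases}
\max(H,\ \tau+C+T+1)&\text{on }\Omega,\\
\max(\Psi,\ \tau+C+T+1)&\text{elsewhere.}
\end{cases}
\]
The two expressions agree on $\Omega\setminus\Omega_0$, where $\Omega_0=\{\Psi\le T,\ \tau\le-C-1\}$. Indeed, at such a point either $\Psi>T$ and so $H=\Psi$, or else $\tau+C+T+1>T\ge\max(H,\Psi)$. As $\Omega_0$ is closed in $\C^6$ and contained in $\Omega$, the function $V$ is psh on $\C^6$.

\emph{Step 3: the conditions of Proposition \ref{crit}.} On $\Omega_0$ all coordinates are $O(R)$; for $y$ this uses \eqref{ybound}. Outside $\Omega_0$ the second expression for $V$ is valid, and
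\[
\Psi+\log R=\max\left(a\log\frac{|z-\rho_0|}\lambda,\ b\log\frac{|k|}\lambda\right).
\]
Since $a,b\ge1$, this gives (b). Using $\Delta_1,\Delta_2\le1$, $\Delta_3\le\lambda$ and \eqref{ybound}, we also find
\[
\Phi\le\max(V,\eta^{-1}\log R)+O(1)
\]
outside $\Omega_0$. This gives (a) for a large constant $B$.

For (c), let $\kappa=1/(2a+b)$. Then $\kappa\le r/2$. Moreover $\kappa\le r/8+d/4$, because
\[
\Big(\frac2r+\frac1d\Big)\Big(\frac r8+\frac d4\Big)=\frac12+\frac d{2r}+\frac r{8d}\ge1 .
\]
At each of the real pairs being counted,
\[
|\xi-\xi_0|=\frac{|(y,z)-(y_0,z_0)|}{|y_0|}\le R^{-\kappa-\eta},\qquad|e_1|\ll\frac{R|x-x_0|}{y_0^2}\le R^{-r-2\eta}.
\]
At real points we have $2U=e_1-|\xi-\xi_0|^2$ and $2w=|\xi|^2-e_1$. Therefore
\begin{gather*}
|U|\ll R^{-2\kappa-2\eta},\qquad|\xi-\xi_0|\ll R^{-\kappa-\eta},\qquad w=w_0+o(1),\\
|t|\le2+o(1),\qquad\tau\le-(1+2\eta)\log R+O(1).
\end{gather*}
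If $B$ is large, these five estimates persist on the complex $R^{-B}$-neighbourhood of the pair. This neighbourhood thus lies in $\Omega$. Since $2a+b\ge3$, inequality \eqref{Hsmall} gives there
\[
H\le-(1-\eta)(1+3\eta)\log R+O(1)\le-\left(1+\tfrac32\eta\right)\log R .
\]
Hence $V\le-\eta\log R$ on the neighbourhood, and Proposition \ref{crit} completes the proof.
\end{proof}

\section{Two families of spherical segments}\label{sectwo}
\begin{prop}\label{two}
Let $\alpha,\alpha'$ be unit vectors and $s=|\alpha\times\alpha'|$. Let $\Lambda$ be $\lambda$-sparse in both directions, with $\lambda s\ge1$. Suppose that $\G\subset\E$ lies in one coset of $\Lambda$ and meets at most $J$ unit segments of each of the two directions. Suppose also that, for some $\rho>0$,
\[
\rho\le|\mu\times\alpha|,\ |\mu\times\alpha'|\le2\rho\qquad\text{for all }\mu\in\G .
\]
Then
\[
\frac{\#\G}J\lesssim\lambda+J^{4/9}\Big(\frac R\lambda\Big)^{1/6}+J^{1/4}\Big(\frac R\lambda\Big)^{5/16}(\lambda s)^{-1/2}.
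\]
\end{prop}

\begin{proof}
Assume that $\G$ is non-empty, and fix a small $\eta>0$. A point of the sphere lies within $2\rho$ of both axes, so $s\ll\rho/R$. Hence
\begin{equation}\label{polar}
R/\rho\ll1/s\le\lambda .
\end{equation}
Choose orthonormal coordinates $(x,y,z)$ and $(x',y,z')$, with $x=\langle\cdot,\alpha\rangle$, $x'=\langle\cdot,\alpha'\rangle$ and, for $c=\langle\alpha,\alpha'\rangle$,
\begin{equation}\label{coords}
x'=cx+sz,\qquad x=cx'-sz' .
\end{equation}
A difference vector $v$ has components $(h,k,l)$ and $(h',k,l')$ in the two systems. By a \emph{fibre} of a set we mean its intersection with a unit segment of direction $\alpha'$.

\emph{Step 1: a regular subset.} Let $\theta=(\lambda/R)^{1/2}$. Consider the part of a fibre of $\G$ lying in a sector of angle $2\theta$ about the axis $\R\alpha'$. There the coordinate along the bisector varies by $O(R/\rho+\rho\theta^2)=O(\lambda)$. By Lemma \ref{tube}, this part has $\lesssim1$ points.

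In each fibre, keep a maximal subset whose angles about the axis are $\theta$-separated. Then discard the $O(1)$ points of each fibre with $\min(|y|,|z'|)<\theta\rho$. Split what remains according to the signs and dyadic sizes of $y$ and $z'$, and let $\G'$ be the largest class. Writing $M=\#\G'/J$, we have
\[
\#\G\lesssim J(1+M).
\]
We may assume that $M\ge\lambda R^{2\eta}$, since otherwise $\#\G/J\lesssim\lambda R^{2\eta}$.

On $\G'$, the signs of $y$ and $z'$ are constant, and
\[
\sigma\rho\le|y|<2\sigma\rho,\qquad\sigma'\rho\le|z'|<2\sigma'\rho,
\]
where $\max(\sigma,\sigma')\asymp1$ and $\omega:=\min(\sigma,\sigma')\ge\theta$. Each fibre of $\G'$ lies in a sector of angle $O(\omega)$, and so has $O(\omega/\theta)$ points. Thus
\begin{equation}\label{omega}
\omega\gg M(\lambda/R)^{1/2}.
\end{equation}

\emph{Step 2: differences within a fibre.} Let $\mu$ and $\mu+v$ be distinct points of one fibre of $\G'$. Then $|h'|<1$ and $|v|\gg\rho\theta$. By \eqref{polar} and \eqref{omega},
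\begin{equation}\label{vlarge}
\omega|v|\gg M\lambda\rho/R\gg M\ge\lambda R^{2\eta}.
\end{equation}
Both points are on the sphere, so
\[
(2y+k)k+(2z'+l')l'=O(R).
\]
The two terms have sizes $\asymp\rho\sigma|k|$ and $\asymp\rho\sigma'|l'|$. The sum of these sizes is $\gg\rho\omega|v|\gg R^{1+2\eta}$. The terms therefore have opposite signs and comparable sizes, and we obtain
\begin{equation}\label{vshape}
|k|\asymp\sigma'|v|,\qquad|l'|\asymp\sigma|v|,\qquad|h|+|l|\ll\sigma|v| .
\end{equation}
Moreover $h=-sl'+O(1)$ by \eqref{coords}, and $s|l'|\gg R^{2\eta}$ by \eqref{vlarge}.

Order each fibre by $z'$. We have just seen that $y$ is then monotone, and that $x$ is monotone with steps larger than $1$. Summing over consecutive pairs in one fibre gives $\sum|k|\le\sigma\rho$ and $\sum|l'|\le\sigma'\rho$. By \eqref{vshape}, it follows that $\sum|v|\ll\omega\rho$.

Now number, in increasing order, the unit segments of direction $\alpha$ that meet $\G$. The \emph{jump} of a consecutive pair is the absolute difference between the numbers of its two segments. Jumps are positive integers, and in each fibre their sum is at most $J$. There are at most $J$ fibres, and at least $JM-J\ge JM/2$ consecutive pairs in all. By Markov's inequality, at least $JM/4$ of them satisfy
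\[
|v|\ll\omega\rho/M\qquad\text{and}\qquad\text{jump}\ll J/M .
\]
Call these pairs \emph{good}. They occupy $O(J^2/M)$ ordered pairs of unit segments of direction $\alpha$.

\emph{Step 3: good pairs in two given segments.} Fix such a pair of segments, and a dyadic range for $D=|k|+|l|$. Every good pair satisfies \eqref{cellhyp} with an absolute constant $A$, as we now check. We have $\rho_0\asymp\rho$, $\sigma_0\asymp\sigma$ and $\sigma'|v|\ll D\ll|v|$. By \eqref{polar}, \eqref{omega} and \eqref{vlarge},
\[
R^r\gg\frac{\omega^2\rho}\lambda\gg\frac{M^2}\lambda\ge R^{2\eta},\qquad R^d\gg\frac{\omega|v|}\lambda\gg R^{2\eta},\qquad D\ll\frac{\sigma\rho}M\ll R^{-2\eta}|y| .
\]
The condition $|l|\ll\sigma D$ is trivial if $\sigma\asymp1$, and follows from \eqref{vshape} if $\sigma'\asymp1$. Furthermore, \eqref{polar} and \eqref{vshape} give
\[
\Delta_1\gg\min(1,\lambda\sigma'),\qquad\Delta_2\gg\min(1,\lambda\sigma s),\qquad\Delta_3\gg\lambda\sigma .
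\]

For the pairs under consideration, $x$ and $h$ lie in intervals of length $O(1)$. Since $|ch+sl|=|h'|<1$, the component $l$ lies in an interval of length $O(1/s)$. We subdivide these three intervals to the precision required in Proposition \ref{cell}. The number of resulting boxes is
\[
\ll R^{6\eta}\Big(1+\frac1{\lambda\sigma'}\Big)\Big(1+\frac1{\lambda\sigma s}\Big)^2\ll R^{6\eta}\Big(1+\frac1{\lambda\omega s}\Big)^2,
\]
because $\max(\sigma,\sigma')\asymp1$ and $\lambda s\ge1$.

Within one box, $\sqrt{y^2+z^2}$ varies by $O(R^{-2\eta}R/\rho)=O(R^{-2\eta}\lambda)$. So $(y,z)$ lies within this distance of at most two circular arcs of length $O(\sigma\rho)$. The radius $R^{-\eta-r/8-d/4}|y_0|$ in Proposition \ref{cell} has the same order of magnitude for all our pairs. It is at least $R^{-\eta}\lambda$, since $1\le R^r,R^d\le|y_0|/\lambda$. Hence the points $(y,z)$ are covered by
\[
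\ll R^{\eta+r/8+d/4}\ll R^\eta\Big(\frac R\lambda\Big)^{1/8}\Big(\frac{\omega R}{\lambda M}\Big)^{1/4}
\]
discs whose radius is a small constant multiple of it. For each box and each disc there are $O_\eta(1)$ good pairs, by Proposition \ref{cell} with any one of them as $(\mu_0,v_0)$.

\emph{Step 4: conclusion.} Summing over the pairs of segments and the dyadic ranges of $D$, we get
\[
JM\lesssim R^{7\eta}\,\frac{J^2}M\Big(\frac R\lambda\Big)^{3/8}\Big(\frac\omega M\Big)^{1/4}\Big(1+\frac1{\lambda\omega s}\Big)^2 .
\]
If $\lambda\omega s\ge1$, then $M^{9/4}\lesssim R^{7\eta}J(R/\lambda)^{3/8}$. Otherwise $\omega$ occurs to the power $-7/4$, and \eqref{omega} gives
\[
M^4\lesssim R^{7\eta}J(R/\lambda)^{5/4}(\lambda s)^{-2}.
\]
As $\eta$ is arbitrary, the proposition follows.
\end{proof}

\section{Rational rotations}\label{secrot}
Throughout this section $0<\eta<1/100$ is fixed, constants may depend on it, and
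\begin{equation}\label{Xrange}
R^\eta\le X\le R^{1/10}.
\end{equation}

\subsection{Split primes and quaternions}
Let $\mathcal P$ be the set of primes $X<p\le2X$ for which $-m$ is a non-zero square modulo $p$. For each of them, fix $r_p$ with $r_p^2\equiv-m\pmod p$.

\begin{thm}[OpenAI {\cite[Theorem 1.1]{OAI}}]\label{qrh}
No Dirichlet $L$-function has a zero with $\operatorname{Re}s>7/8$.
\end{thm}

\begin{lemma}\label{primes}
We have $\#\mathcal P\gg X/\log X$.
\end{lemma}
\begin{proof}
Let $\chi$ be the primitive quadratic character of $\mathbb Q(\sqrt{-m})$; its conductor is at most $4m$. Theorem \ref{qrh} and the explicit formula \cite[\S\S19--20]{Da} give
\[
\sum_{X<p\le2X}\chi(p)\log p\ll X^{7/8}\log^2(mX)=o(X).
\]
Only $O(\log m)$ primes divide $m$, so the claim follows from the prime number theorem.
\end{proof}

We identify $\Z^4$ with the quaternions having integer coordinates, and $\R^3$ with the pure quaternions. A quaternion $q\ne0$ defines the rotation
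\[
\Theta_q(v)=qv\bar q/|q|^2 .
\]

\begin{lemma}\label{pack}
Let $n$ be squarefree, and let $f\in\Z^4$ be divisible by no prime factor of $n$. Every solution $q\in\Z^4$ of $qf\equiv0\pmod n$ satisfies $n\mid|q|^2$, and there are $O(1+Y^4/n^2)$ solutions with $|q|\le Y$. The same holds for $fq\equiv0\pmod n$.
\end{lemma}
\begin{proof}
Multiplying by $\bar q$ gives $|q|^2f\equiv0\pmod n$, so $n\mid|q|^2$. The solutions form a lattice, and are therefore $\sqrt n$-separated.
\end{proof}

The next lemma is classical (cf. \cite{EMV}).
\begin{lemma}\label{linnik}
For $p\in\mathcal P$ and $\mu\in\E$, there is $q\in\Z^4$ with $|q|^2=p$ and $q\mu\equiv r_pq\pmod p$. Choose one such $q$ and put $T_p\mu=\Theta_q\mu$. Then $T_p$ maps $\E$ to $\E$, and each point has $O(1)$ preimages.
\end{lemma}
\begin{proof}
Modulo $p$, the quaternions form the algebra of $2\times2$ matrices, with the norm as determinant. The element $\mu-r_p$ is non-zero and has norm $m+r_p^2\equiv0$, so it has rank one. The solutions of $q(\mu-r_p)\equiv0\pmod p$ thus form a lattice of index $p^2$. The ball $|q|^2<2p$ has volume $2\pi^2p^2>16p^2$, so by Minkowski's theorem it contains a non-zero solution. By Lemma \ref{pack}, this solution has $|q|^2=p$.

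Since $q\mu\bar q\equiv r_pp\equiv0\pmod p$, the point $\nu=\Theta_q\mu$ lies in $\E$. Finally, $\nu q=q\mu$ gives $(\nu-r_p)q\equiv0\pmod p$. By Lemma \ref{pack}, a given $\nu$ allows only $O(1)$ values of $q$, and hence of $\mu$.
\end{proof}

\subsection{The family of rotations}
Let $\Gamma$ be the set of triples $\gamma=(p,p',g)$, where $p\ne p'$ lie in $\mathcal P$ and $g\in\Z^4$ has $|g|^2=pp'$. Note that $|g|\le2X$, and that $g$ determines $\{p,p'\}$. To each triple we attach
\[
\alpha_\gamma=\Theta_g^{-1}\alpha,\qquad s_\gamma=|\alpha\times\alpha_\gamma|,\qquad\Lambda_\gamma=\{v\in\Z^3:gv\equiv0\ (\mathrm{mod}\ pp')\}.
\]
By Lemma \ref{pack} with $f=g$,
\begin{equation}\label{divides}
pp'\mid|v|^2\qquad\text{for all }v\in\Lambda_\gamma .
\end{equation}
Let $\lambda_\gamma$ be the largest $\lambda\le X^2$ for which $\Lambda_\gamma$ is $\lambda$-sparse in both directions $\alpha$ and $\alpha_\gamma$. By \eqref{divides}, we have $\lambda_\gamma\ge X$.

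\begin{lemma}\label{rare}
For $1/X\le t\le1$, there are $O(t^2X^4)$ triples $\gamma\in\Gamma$ with $s_\gamma\le t$ or $\lambda_\gamma\le tX^2$.
\end{lemma}
\begin{proof}
As $\#\Gamma\ll X^4$, we may assume $t<1$. Write $g=g_1+g_2$, with $g_1$ in the plane $\R+\R\alpha$ and $g_2$ orthogonal to it. Then $g\alpha=\alpha(g_1-g_2)$, so
\[
\langle\alpha,\alpha_\gamma\rangle=\frac{|g_1|^2-|g_2|^2}{|g|^2},\qquad s_\gamma=\frac{2|g_1||g_2|}{|g|^2}.
\]
If $s_\gamma\le t$, then $g$ lies within $O(tX)$ of one of two fixed planes in $\R^4$. Since $tX\ge1$, a comparison of volumes leaves $O(t^2X^4)$ values of $g$.

Now suppose $\lambda_\gamma\le tX^2$. Some non-zero $v\in\Lambda_\gamma$ has $|v|\le tX^2$, and either $|\langle v,\alpha\rangle|\le1$ or $|\langle v,\alpha_\gamma\rangle|\le1$. In the second case we replace $v$ by $\Theta_gv=(gv)\bar g/(pp')$, which is integral and satisfies $(\Theta_gv)g=gv$. In both cases we get a non-zero $v\in\Z^3$ with
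\[
|v|\le tX^2,\qquad|\langle v,\alpha\rangle|\le1,\qquad gv\equiv0\ \text{ or }\ vg\equiv0\pmod{pp'}.
\]
Since $|v|<pp'$, at most one of the two primes divides $v$.

Suppose that neither does. There are $O(t^2X^4)$ choices for $v$. Each leaves $O(1)$ choices for $p,p'$, because $pp'\mid|v|^2\le X^4$. Lemma \ref{pack} then leaves $O(1)$ choices for $g$.

Suppose instead that $v=pv_1$, the case of $p'$ being symmetric. Then $|v_1|\le tX$ and $|\langle v_1,\alpha\rangle|\le1$, so there are $O(t^2X^2)$ choices for $v_1$. We have $gv_1\equiv0$ or $v_1g\equiv0\pmod{p'}$. Hence $p'\mid|v_1|^2$, which leaves $O(1)$ choices for $p'$. Lemma \ref{pack} with $n=p'$ and $Y=2X$ then leaves $O(X^2)$ choices for $g$, and $g$ determines $p$.
\end{proof}

\subsection{Overlaps}
For $\A\subset\E$ and $\gamma=(p,p',g)\in\Gamma$, define
\[
\G_\gamma=\{\mu\in\A:\ \Theta_g\mu\in\A,\ \ g\mu\equiv r_pg\ (\mathrm{mod}\ p),\ \ g\mu\equiv-r_{p'}g\ (\mathrm{mod}\ p')\}.
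\]
This set lies in a single coset of $\Lambda_\gamma$.

\begin{prop}\label{overlap}
Suppose that $X=R^{1+2\eta}/\#\A$ satisfies \eqref{Xrange}. Then
\[
\sum_{\gamma\in\Gamma,\ s_\gamma>1/X}\#\G_\gamma\ge X\,\#\A .
\]
\end{prop}
\begin{proof}
Consider the quadruples $(\mu,p,\mu',p')\in(\A\times\mathcal P)^2$ with $T_p\mu=T_{p'}\mu'$. By Cauchy-Schwarz, Lemma \ref{primes} and $N\lesssim R$, their number is at least
\[
\frac{(\#\A\cdot\#\mathcal P)^2}N\gg R^\eta X\,\#\A .
\]
By Lemma \ref{linnik}, each $(\mu,p,p')$ occurs in $O(1)$ quadruples. In particular, only $O(X\,\#\A)$ quadruples have $p=p'$.

Take a quadruple with $p\ne p'$, and let $q,q'$ be the quaternions chosen for $(\mu,p)$ and $(\mu',p')$. Put $g=\overline{q'}q$, so that $|g|^2=pp'$ and $\Theta_g\mu=\mu'$. Clearly $g\mu\equiv r_pg\pmod p$. Conjugating the congruence for $q'$ gives $\mu'\overline{q'}\equiv-r_{p'}\overline{q'}\pmod{p'}$, and so $g\mu=\mu'g\equiv-r_{p'}g\pmod{p'}$. Thus $\mu\in\G_{(p,p',g)}$, and
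\begin{equation}\label{alloverlap}
\sum_{\gamma\in\Gamma}\#\G_\gamma\gg R^\eta X\,\#\A .
\end{equation}

It remains to remove the triples with $s_\gamma\le1/X$. By Lemma \ref{rare} there are $O(X^2)$ of these. Two distinct points $\mu,\nu\in\A$ lie together in only $O(1)$ of the sets $\G_\gamma$. Indeed, $pp'$ divides $|\mu-\nu|^2\le4R^2$ by \eqref{divides}, and $p,p'>R^\eta$, so there are $O(1)$ choices for the primes. Then $g$ solves $g(\mu-r)\equiv0\pmod{pp'}$ for a known integer $r$ coprime to $pp'$, so Lemma \ref{pack} leaves $O(1)$ choices for $g$. Consequently
\[
\sum_{\gamma\in\Gamma}\#\G_\gamma(\#\G_\gamma-1)\ll(\#\A)^2 .
\]
By Cauchy-Schwarz, the triples with $s_\gamma\le1/X$ contribute $O(X^2+X\,\#\A)$ to \eqref{alloverlap}. This is negligible, since $X\le R^{1/10}\le\#\A$.
\end{proof}

\section{Proof of Theorem \ref{pairs}}\label{secproof}
\begin{proof}[Proof of Theorem \ref{pairs}]
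Only $O(1)$ points of $\E$ have $|\mu\times\alpha|<1$. Split the others dyadically according to $|\mu\times\alpha|$. Within each class, split the unit segments dyadically according to how many points of the class they contain. We obtain numbers $\rho,J,K\ge1$ and a set $\A\subset\E$ such that
\[
P(\alpha)\lesssim1+JK^2 .
\]
Here $\rho\le|\mu\times\alpha|<2\rho$ on $\A$, and $\A$ meets exactly $J$ unit segments of direction $\alpha$, each in between $K$ and $2K$ points. By Corollary \ref{band}, we have $K\lesssim R^{1/2}$.

We may assume $JK^2\ge R^{29/20}$. Then $R^{19/20}\lesssim\#\A\lesssim R$. Fix $0<\eta<1/100$ and put
\[
X=R^{1+2\eta}/\#\A,\qquad W=K/X .
\]
Then \eqref{Xrange} holds, and since $\#\A\asymp JK$,
\begin{equation}\label{JW}
JK^2\asymp R^{1+2\eta}W,\qquad J\asymp\frac{R^{1+2\eta}}{WX^2}.
\end{equation}

Let $\gamma\in\Gamma$ have $s_\gamma>1/X$, so that $\lambda_\gamma s_\gamma\ge1$. Both $\G_\gamma$ and $\Theta_g\G_\gamma$ are subsets of $\A$. Hence $\G_\gamma$ satisfies the hypotheses of Proposition \ref{two}, with $\alpha'=\alpha_\gamma$ and $\Lambda=\Lambda_\gamma$. Write
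\[
t_\gamma=\min(s_\gamma,\lambda_\gamma/X^2)\in[1/X,1].
\]
Using $t_\gamma X^2\le\lambda_\gamma\le X^2$ and $s_\gamma\ge t_\gamma$, we get
\[
\#\G_\gamma\lesssim t_\gamma^{-21/16}J\left(X^2+J^{4/9}R^{1/6}X^{-1/3}+J^{1/4}R^{5/16}X^{-13/8}\right).
\]
Since $21/16<2$, Lemma \ref{rare} and a dyadic summation give $\sum t_\gamma^{-21/16}\ll X^4$. On the other hand, $\sum\#\G_\gamma\ge XJK=X^2JW$ by Proposition \ref{overlap}. Therefore
\[
W\lesssim X^4+J^{4/9}R^{1/6}X^{5/3}+J^{1/4}R^{5/16}X^{3/8}.
\]
We distinguish three cases according to the largest term, and use \eqref{JW} together with $WX=K\lesssim R^{1/2}$.
\begin{itemize}
\item If the first term is largest, then $W^5\lesssim K^4\lesssim R^2$.
\item If the second is largest, then $W^{13/4}\lesssim R^{11/8+2\eta}X^{7/4}$. Hence
\[
W^5\lesssim R^{11/8+2\eta}K^{7/4}\lesssim R^{9/4+2\eta}.
\]
\item If the third is largest, then $W^5\lesssim R^{9/4+2\eta}X^{-1/2}$.
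\end{itemize}
In all cases $W\lesssim R^{9/20+\eta}$. By \eqref{JW}, we have $JK^2\lesssim R^{29/20+3\eta}$, and $\eta$ may be taken arbitrarily small.
\end{proof}

\section{Proof of auxiliary results}\label{secaux}
We shall use H\"ormander's theorem \cite[Theorem 4.4.2]{Ho} in the following form. If $\varphi$ is psh on $\C^n$, and $f$ is a $\bar\partial$-closed $(0,1)$-form with $\int|f|^2e^{-\varphi}<\infty$, then $\bar\partial u=f$ has a solution with
\begin{equation}\label{hor}
\int|u|^2e^{-\varphi}(1+|Z|^2)^{-2}\le\int|f|^2e^{-\varphi}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{crit}]
Constants may depend on $B$ and $\eta$. Give the coordinates of $Z'$ weight $r$ and those of $Z''$ weight $d$. Below, \emph{degree} means weighted degree.

\emph{Step 1: approximation by lower degrees.} We prove an estimate of Bernstein-Walsh type. There is a constant $C$ such that, for every monomial $G$ of degree $n$, some polynomial $G_1$ made of monomials of degree less than $n$ satisfies
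\begin{equation}\label{approx}
|G-G_1|\ll_nR^{C-\eta n}\qquad\text{on }S .
\end{equation}
The implied constant is uniform for bounded $n$.

For $n\le3$ we take $G_1=0$. Let $n>3$, and put $Y=R^{(B+1)/\eta}$. Choose a smooth function $0\le\phi\le1$ with bounded gradient, equal to $1$ where $\|Z'\|\le Y^r$ and $\|Z''\|\le Y^d$, and supported in the double of this polydisc. Then $\phi=1$ on the unit neighbourhood of $S$.

The form $f=G\,\bar\partial\phi$ is $\bar\partial$-closed. It is supported on a set of volume $O(Y^{12})$, on which $\log Y\le\Phi\le\log Y+O(1)$. Since $|G|\le e^{n\Phi}$, condition (a) gives
\[
\int|f|^2e^{-2(n-3)V}\ll_nY^{18}.
\]
Let $u$ be given by \eqref{hor} with $\varphi=2(n-3)V$. Then $G_1=\phi G-u$ is entire.

Outside the support of $\phi$ we have $G_1=-u$. By (b) and the mean value inequality on unit balls, for large $Z$,
\[
|G_1(Z)|=O\big(|Z|^2e^{(n-3)\Phi(Z)}\big)=O\big(e^{(n-1)\Phi(Z)}\big).
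\]
(These constants may depend on all the data.) Cauchy's inequalities on the polydiscs $\{\Phi\le t\}$, $t\to\infty$, show that $G_1$ is a polynomial of degree at most $n-1$.

Near $S$, the function $u=G-G_1$ is holomorphic. The mean value inequality on balls of radius $R^{-B}$, together with (c) and \eqref{hor}, gives
\[
|u|^2\ll_nR^{16B}Y^{18}R^{-2\eta(n-3)}\qquad\text{on }S .
\]
This proves \eqref{approx}.

\emph{Step 2: the determinant.} By Mahler's transference theorem \cite[Chapter VIII]{Cas}, the first minimum of $\Lambda'$ times the third minimum of its dual is $O(1)$. So there are three independent linear forms with bounded coefficients that take integer values on $\Lambda'$. Applying them to $Z'$ and to $Z''$ gives six new coordinates, which are integers on $S$. A monomial of degree $n$ in the new coordinates is a combination of $O_n(1)$ old monomials of degree $n$, with coefficients $O_n(1)$. Hence it also satisfies \eqref{approx}.

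Suppose that $S$ contains $M$ distinct points. List the new monomials in order of non-decreasing degree. Select a monomial whenever its vector of values at the $M$ points is not in the span of the earlier vectors. Polynomials of ordinary degree less than $M$ interpolate arbitrary values at these points, and $r,d\le1$. So exactly $M$ monomials are selected, and their degrees $n_1,\dots,n_M$ are at most $M$. Their value vectors are the columns of an integer matrix with non-zero determinant.

The value vector of any polynomial of degree less than $n_i$ lies in the span of the first $i-1$ columns. Subtracting the polynomials $G_1$ of \eqref{approx} therefore leaves the determinant unchanged, and we get
\[
1\ll_MR^{CM-\eta(n_1+\dots+n_M)}.
\]
Since $r,d\ge\eta$, there are only $O((1+n)^6)$ monomials of degree at most $n$. We may thus fix $M=M(B,\eta)$ for which the exponent is at most $-1$. For large $R$ this is a contradiction, so $\#S<M$.
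\end{proof}

\begin{proof}[Proof of Lemma \ref{model}]
Constants may depend on $A_1$ and $\eta$. The parameters range over a compact set. Consider the curve $\mathcal K=\{e_1=e_2=0\}$, on which
\begin{equation}\label{xi}
\xi^2=2w(1+i\sigma\xi),\qquad-2U=(\xi-\xi_0)\big(u-1-i\sigma(w-w_0)\big).
\end{equation}
Where $\xi\ne0$, define the psh function
\[
H_0=a\log|U|+b\log|\xi-\xi_0|-b\log|\xi| .
\]

We first show that $\xi\ne0$ on $\mathcal K$, and that
\begin{equation}\label{H0}
H_0\le\max(\Psi,0)+O(1)\qquad\text{on }\mathcal K .
\end{equation}
If $|\xi|\le1/2$, then \eqref{xi} gives $|w|\le|\xi|^2\le1/4$, and so $|u|\le2|\xi|$. Moreover $|ut|=|\beta+\beta'w|\ge1/4$. Hence $\xi\ne0$ and $1/|\xi|\le8|t|$, while $U$ and $\xi-\xi_0$ are bounded. This gives \eqref{H0} in that case. If $|\xi|>1/2$, then $(\xi-\xi_0)/\xi$ is bounded, and $|U|\ll1+|w|$ because $e_1=0$. This again gives \eqref{H0}.

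The line $U=0$ is the tangent at $(1,w_0)$ to the non-degenerate conic $e_1=0$, so it meets the conic nowhere else. By \eqref{xi}, the only point of $\mathcal K$ where $H_0=-\infty$ is therefore $(1,w_0,\beta+\beta'w_0)$. Put
\[
T_1=1+\eta^{-1}\log(3A_1).
\]
The region $|w|,|t|\le3A_1$ contains that point and is contained in $\{\Psi<T_1\}$. By compactness, taken jointly in the point and the parameters, $H_0$ is uniformly bounded below on $\mathcal K\cap\{\Psi=T_1\}$. So we may choose a constant $C_1$ such that
\[
H_1=(1-\eta)H_0+C_1
\]
satisfies $H_1\ge\Psi+1$ on $\mathcal K\cap\{\Psi=T_1\}$. By \eqref{H0}, we may then choose a constant $T_2>T_1$ such that $H_1\le\Psi-1$ on $\mathcal K\cap\{\Psi=T_2\}$.

The set $\{\Psi\le T_2+1,\ |e_1|,|e_2|\le1\}$ is compact, again jointly with the parameters. The function $e^\Psi$ is continuous, and so is $e^{H_1}$ where $\xi\ne0$. Hence there is a constant $\delta_0>0$ such that, whenever $|e_1|,|e_2|<\delta_0$,
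\[
|\xi|\ge\delta_0\ \text{ if }\Psi\le T_2+1,\qquad H_1>\Psi\ \text{ if }\Psi=T_1,\qquad H_1<\Psi\ \text{ if }\Psi=T_2 .
\]
On $\{|e_1|,|e_2|<\delta_0\}$, set
\[
H=\begin{cases}
H_1&\text{where }\Psi<T_1,\\
\max(H_1,\Psi)&\text{where }T_1\le\Psi\le T_2,\\
\Psi&\text{where }\Psi>T_2 .
\end{cases}
\]
This function equals $H_1$ near $\{\Psi=T_1\}$ and equals $\Psi$ near $\{\Psi=T_2\}$, so it is psh. It is bounded above by a constant where $\Psi\le T_2$. Where $|w|,|t|\le3A_1$, we have $H=H_1$ and $|\xi|\ge\delta_0$. All the assertions now hold for a sufficiently large constant $T\ge T_2$.
\end{proof}

\end{document}
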